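\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\diamond$\medskip}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\Lin}{\operatorname{Lin}}
\newcommand{\total}{\operatorname{total}}

\title{On three disjoint shortest paths in undirected graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one can decide in randomized time $O(\min\{mn,n^\omega\})$ whether three given pairs of vertices of an undirected graph with positive edge lengths can be joined by vertex-disjoint shortest paths. Here $n$ and $m$ are the numbers of vertices and edges, and $O(n^\omega)$ is the cost of matrix multiplication. Two pairs can be handled in linear time, but for three pairs the known algorithms have very large exponents. We also count the solutions deterministically with $O(n^\omega)$ arithmetic operations, a bound that cannot be improved without counting triangles faster. Both results rest on a structural statement: apart from finitely many simple families of exceptions, three shortest paths can be directed in exactly one way, up to reversing all of them, so that their intersections occur in a common linear order.
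\end{abstract}

\section{Introduction}

Joining prescribed pairs of vertices by disjoint paths is a basic routing task. We study the version, introduced by Eilam-Tzoreff~\cite{ET98}, in which no path may make a detour.

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textsc{$k$-Disjoint Shortest Paths} ($k$-DSP)\\
\textbf{\textsf{Input}}: A graph $G$ with positive edge lengths, and terminal pairs $(s_1,t_1),\dots,(s_k,t_k)$.\\
\textbf{\textsf{Question}}: Are there vertex-disjoint paths $P_1,\dots,P_k$ such that each $P_i$ is a shortest $s_i$-$t_i$ path of $G$?
\end{minipage}}
\end{center}

The problem is NP-complete when $k$ is part of the input, and polynomial for two pairs in undirected graphs~\cite{ET98} and in digraphs~\cite{BK17}. Lochet~\cite{Loc21} proved that the undirected problem is polynomial for each fixed $k$, and Bentert, Nichterlein, Renken and Zschoche~\cite{BNRZ21} lowered the running time to $n^{O(k\cdot k!)}$. Very recently, polynomial algorithms for fixed $k$ were found for digraphs too~\cite{Ami26,CQW26a,LRS26}. That of Lochet, Ramanujan and Saurabh~\cite{LRS26} runs in time $n^{O(k^2)}$, with a sketched improvement to $n^{O(k\log k)}$, and also applies to undirected graphs. These general methods have large exponents even for small $k$. For instance, the table of~\cite{LRS26} is indexed by sets of up to $10k^2$ arcs, that is, $90$ arcs when $k=3$.

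Much faster algorithms exist in special cases. Akmal, Vassilevska Williams and Wein~\cite{AVW24} decide $2$-DSP in randomized linear time in undirected graphs and in acyclic digraphs. For two pairs in general digraphs, the $O(mn\log n)$ bound of~\cite{CKS25} was improved to $O(\min\{mn,n^\omega\})$ by Cao, Qi and Wang~\cite{CQW26b}. For three pairs in acyclic digraphs, the same authors improved the classical $O(mn^2)$ bound~\cite{FHW80} to $O(n^\omega)$. Throughout, $\omega\in(2,3]$ is a constant such that $n\times n$ matrices over the ring in use can be multiplied with $O(n^\omega)$ operations. One may take $\omega=2.372$ over $\mathbb{Q}$ and over fields of characteristic two~\cite{ADV25}.

This leaves three pairs in undirected graphs, whose complexity was raised as an open problem in~\cite[Section~7]{AVW24}. To our knowledge, only the general algorithms above were available for this case.

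\paragraph{Our results}
We obtain for three pairs in undirected graphs the running time known for two pairs in digraphs.

\begin{theorem}\label{thm:decide}
In undirected graphs with positive edge lengths, $3$-DSP can be \textbf{decided} by a randomized algorithm in time $O(\min\{mn,n^\omega\})$. The algorithm never accepts a no-instance, and rejects a yes-instance with probability at most $1/n$.
\end{theorem}

\begin{theorem}\label{thm:count}
In undirected graphs with positive edge lengths, the solutions of $3$-DSP can be \textbf{counted} deterministically with $O(n^\omega)$ arithmetic operations on $O(n)$-bit integers.
\end{theorem}

In particular, $3$-DSP is decidable deterministically in time $n^{\omega+1}(\log n)^{O(1)}$. Both theorems follow from one algebraic statement. Give each edge $e$ a value $x_e$ in a commutative ring $R$, write $x(P)$ for the product of the values along a path $P$, and let
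\[
F=\sum x(P_1)\,x(P_2)\,x(P_3),
\]
where the sum ranges over all solutions $(P_1,P_2,P_3)$.

\begin{theorem}\label{thm:eval}
The sum $F$ can be computed with $O(n^\omega)$ operations. If $R$ has characteristic two, it can also be computed with $O(mn)$ operations.
\end{theorem}

A polynomial improvement of the first bound would speed up triangle counting, and one of the second would speed up the detection of fixed-length cycles in sparse digraphs (Proposition~\ref{pr:lower}). These barriers concern counting and evaluation. We do not claim that Theorem~\ref{thm:decide} is optimal for the decision problem.

We expand $F$ by inclusion--exclusion over the vertices where the paths meet. Subtracting intersecting tuples from a product of path sums, and cancelling terms in characteristic two, are techniques of~\cite{AVW24}, developed further in~\cite{CKS25,CQW26b}. Tables indexed by a meeting vertex and one further vertex, and their evaluation by divide and conquer, are used for acyclic digraphs in~\cite{CQW26b}. There, a topological order lists the intersections consistently with all the paths. In an undirected graph no such list need exist: the three paths may form a triangle, or wind around one another. Our main new ingredient is a classification of the patterns for which the list does not exist or is not unique. Other descriptions of unions of three shortest paths appear in~\cite{BDGOP25}, which bounds their pathwidth by three, and in~\cite{CHR26}. We do not use them, since we need a decomposition that counts every pattern exactly once.

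\paragraph{Outline}
Section~\ref{sec:prelim} writes $F$ as a sum over intersection patterns, called shapes. Section~\ref{sec:linear} sums the shapes that can be linearly ordered, and Section~\ref{sec:exceptional} classifies and sums the exceptions, proving Theorem~\ref{thm:eval}. Section~\ref{sec:algo} derives Theorems~\ref{thm:decide} and~\ref{thm:count} and the lower bounds.

\section{Preliminaries and notations}\label{sec:prelim}

\paragraph{Graphs and shortest paths}
The graph $G=(V,E)$ is simple and undirected. Additions and comparisons of lengths take unit time, as do operations in $\mathbb{F}_{2^q}$ for $q=O(\log n)$. We may assume that $G$ is connected: reject if some pair is separated, and otherwise join the components by bridges. We also attach a new leaf to each terminal and move the terminal to that leaf. This preserves the solutions, and preserves $F$ if the new edges have value $1$. Afterwards, no terminal lies on a path joining another pair.

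We write $P[u,v]$ for the part of a path $P$ between $u$ and $v$. The following exchange and ordering properties are standard tools for unions of shortest paths; see e.g.~\cite{DFPT24}.

\begin{lemma}\label{le:exchange}
Let $P$ and $Q$ be shortest paths.
\begin{enumerate}[label=(\roman*)]
\item If $u$ and $v$ lie on both, then replacing $P[u,v]$ by $Q[u,v]$ turns $P$ into a shortest path with the same ends.
\item The common vertices of $P$ and $Q$ appear on them in the same order or in opposite orders.
\end{enumerate}
\end{lemma}
\begin{proof}
The replacement preserves the length, and a shortest walk is a path since lengths are positive. For (ii), the distances between three vertices of a shortest path determine which one is in the middle. Two linear orders that agree on the middle of every triple are equal or opposite.
\end{proof}

\paragraph{Path matrices}
For $i\in\{1,2,3\}$, let $d_i(v)=\dist(s_i,v)$, and let $D_i$ be the digraph formed by the arcs of all shortest $s_i$-$t_i$ paths, directed from $s_i$ to $t_i$. Dijkstra's algorithm finds it in time $O(n^2)$. The function $d_i$ strictly increases along its arcs, and its $s_i$-$t_i$ paths are exactly the shortest ones in $G$. By Lemma~\ref{le:exchange}, if $D_i$ has a path from $u$ to $v\ne u$, then its $u$-$v$ paths are all the shortest $u$-$v$ paths of $G$.

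All matrices are indexed by $V\times V$, and $\circ$ is the entrywise product. Let $X_i(u,v)=x_{uv}$ if $(u,v)$ is an arc of $D_i$, and $X_i(u,v)=0$ otherwise. The matrix $W_i=X_i+X_i^2+\cdots$ records the sums of $x(P)$ over the paths of $D_i$ with at least one arc. When $V$ is sorted by $d_i$, the matrix $I-X_i$ is unitriangular. So block inversion computes $W_i=(I-X_i)^{-1}-I$ with $O(n^\omega)$ operations. Moreover, for every matrix $M$,
\begin{equation}\label{eq:sweep}
(MW_i)(v,w)=\sum_{(u,w)\in D_i}\bigl(M(v,u)+(MW_i)(v,u)\bigr)\,x_{uw}.
\end{equation}
Hence $MW_i$, and in particular $W_i$, can be computed with $O(mn)$ operations. The same holds for $MW_i^{\mathsf T}$, by exchanging $s_i$ and $t_i$.

\paragraph{Shapes}
The \emph{colours} are the four sets $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ and $\{1,2,3\}$, abbreviated $12$, $13$, $23$ and $123$. Any two colours intersect.

\begin{definition}
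A \emph{shape} is a finite set of \emph{marks}, each with a colour, together with a linear order $<_i$, for each $i\in\{1,2,3\}$, on the marks whose colour contains $i$. These are the \emph{marks of path~$i$}. Shapes are considered up to isomorphism.
\end{definition}

A mark $z$ is \emph{triple} if its colour is $123$. Put $\mu(z)=2$ in that case and $\mu(z)=-1$ otherwise. A \emph{placement} of a shape $S$ is a map $f$ from its marks to $V$. If $z_1<_i\dots<_i z_r$ are the marks of path $i$, let
\[
\pi_i(f)=W_i(s_i,f(z_1))\,W_i(f(z_1),f(z_2))\cdots W_i(f(z_r),t_i),
\]
with $\pi_i(f)=W_i(s_i,t_i)$ when $r=0$. The \emph{weight} of $f$ is $\pi_1(f)\pi_2(f)\pi_3(f)\prod_z\mu(z)$, and $\val(S)$ is the sum of the weights of all placements.

A placement is \emph{realized} by shortest $s_i$-$t_i$ paths $P_i$, $i\in\{1,2,3\}$, if it sends the marks of each path $i$ to distinct internal vertices of $P_i$, in the order $<_i$. It is then injective, because any two marks belong to a common order. We identify the marks of a realized placement with their vertices. A shape with a realized placement is \emph{realizable}. Every placement of nonzero weight is realized. Thus other shapes have value zero, and all sums over shapes below are finite.

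\begin{lemma}[Expansion lemma]\label{le:expand}
$F=\sum_S\val(S)$, where $S$ ranges over all shapes.
\end{lemma}
\begin{proof}
Take any shortest $s_i$-$t_i$ paths $P_1,P_2,P_3$, and let $N(v)=\{i\mid v\in P_i\}$. Add to $1$ the coefficients $\mu$ of all colours contained in $N(v)$. The result is $1$ if $|N(v)|\le1$, it is $1-1=0$ if $|N(v)|=2$, and it is $1-3+2=0$ if $|N(v)|=3$. The product of these numbers over $v$ is therefore the indicator that the paths are disjoint.

Expanding this product amounts to marking some vertices $v$, each with one colour contained in $N(v)$. No terminal is marked. A marked triple of paths determines a shape and a placement, and the placement is unique because shapes have no nontrivial automorphism. Conversely, expanding $\pi_1(f)\pi_2(f)\pi_3(f)$ lists the term $x(P_1)x(P_2)x(P_3)$ once for each triple realizing $f$.
\end{proof}

\paragraph{Orientations}
\emph{Reversing} path $i$ means exchanging $s_i$ and $t_i$ and reversing $<_i$. It reverses $D_i$ and transposes $X_i$ and $W_i$, so it preserves all weights. An \emph{orientation} is a choice of direction for each of the three paths. We identify two choices that differ on all three, which leaves four orientations.

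A shape is \emph{linear} for an orientation if its three orders, directed accordingly, extend to one linear order of all marks. Let $\nu(S)$ be the number of orientations for which $S$ is linear. Let $\Lin(\sigma)$ be the sum of $\val(S)$ over the shapes that are linear for $\sigma$. Lemma~\ref{le:expand} gives
\begin{equation}\label{eq:main}
F=\sum_{\sigma}\Lin(\sigma)+\sum_S\bigl(1-\nu(S)\bigr)\val(S).
\end{equation}
Sections~\ref{sec:linear} and~\ref{sec:exceptional} compute the first and the second sum, respectively.

\paragraph{Bundles and cores}
Two non-triple marks of the same colour $ij$ are \emph{twins} if they are consecutive in both $<_i$ and $<_j$. A \emph{bundle} is a connected component of the twin relation, possibly a single mark. It is an interval of each order containing it. The \emph{core} of a shape is obtained by keeping only the extreme marks of each bundle. Thus the shapes with a given core $C$ are obtained by independently lengthening each pair of twins of $C$ into a bundle of any size $r\ge2$.

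A shape and its core are linear for the same orientations, and so have the same $\nu$. Indeed, a common linear order restricts to the core. Conversely, in a common linear order of the core, the deleted marks of a bundle can be reinserted just after its earlier end.

For paths $i\ne j$, directed in any way, put
\[
H_{ij}=W_i\circ W_j,\qquad K_{ij}=H_{ij}-H_{ij}^2+H_{ij}^3-\dots=I-(I+H_{ij})^{-1}.
\]
Consider a bundle of colour $ij$ and size $r\ge2$ that both paths traverse from $u$ to $v$. Summing over the positions of its inner marks, its coefficients and internal factors contribute $(-1)^rH_{ij}^{r-1}(u,v)$. The sum over all $r\ge2$ is $K_{ij}(u,v)$.

\begin{lemma}[Bundle lemma]\label{le:bundle}
The matrix $K_{ij}$ can be computed with $O(n^\omega)$ operations. In characteristic two, $K_{ij}=X_i\circ X_j$, so it has at most $m$ nonzero entries.
\end{lemma}
\begin{proof}
The first assertion holds since $I+H_{ij}$ is unitriangular when $V$ is sorted by $d_i$. For the second, let $Y=X_i\circ X_j$, and let $u\ne v$. If both $D_i$ and $D_j$ contain a $u$-$v$ path, then they contain the same $u$-$v$ paths, and
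\[
H_{ij}(u,v)=\Bigl(\sum_P x(P)\Bigr)^2=\sum_P x(P)^2,
\]
where $P$ ranges over the $u$-$v$ paths of $D_i\cap D_j$. Otherwise $H_{ij}(u,v)=0$ and there is no such path. Hence $I+H_{ij}=I+Y+Y^2+\dots=(I-Y)^{-1}$, and $K_{ij}=Y$.
\end{proof}

The second assertion is a matrix form of the subpath-swapping cancellation in~\cite{AVW24}.

\section{Summing linear shapes}\label{sec:linear}

In this section we fix an orientation $\sigma$ and rename the terminals so that path $i$ runs from $s_i$ to $t_i$. The common order of a linear shape is unique, since any two marks are already comparable. Linear shapes are therefore in bijection with words over the four colours. Their bundles are the triple marks and the maximal runs of any other colour.

The \emph{open weight} of a placed word is its weight without the last factor of each $\pi_i$. The \emph{position} of path $i$ is the vertex of its last mark, or $s_i$ if it has none. Below, $\{i,j,l\}=\{1,2,3\}$. We define the following sums of open weights.
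\begin{itemize}
\item $B_l(v,u)$ ranges over the placed words whose last mark has colour $ij$ and lies at $v$, and in which path $l$ has position $u$.
\item $A_l(v,u)$ ranges over those words counted by $B_l(v,u)$ whose last bundle has size one.
\item $T(v)$ ranges over the placed words whose last mark is triple and lies at $v$.
\end{itemize}
We also put $C_l=B_lW_l$. The bracket $[v=s_l]$ is $1$ if $v=s_l$ and $0$ otherwise.

\begin{lemma}\label{le:rec}
These tables satisfy
\begin{align}
A_l(w,v)={}&-[v=s_l]\,W_i(s_i,w)W_j(s_j,w)-T(v)H_{ij}(v,w)\notag\\
&-W_i(v,w)C_j(v,w)-W_j(v,w)C_i(v,w),\label{eq:A}\\
B_l(w,u)={}&A_l(w,u)-\sum_v K_{ij}(v,w)A_l(v,u),\label{eq:B}\\
T(w)={}&2\prod_{a=1}^3W_a(s_a,w)+2\sum_v\Bigl(T(v)\prod_{a=1}^3W_a(v,w)+\sum_l H_{ij}(v,w)C_l(v,w)\Bigr),\label{eq:T}\\
\Lin(\sigma)={}&\prod_{a=1}^3W_a(s_a,t_a)+\sum_v\Bigl(T(v)\prod_{a=1}^3W_a(v,t_a)+\sum_l W_i(v,t_i)W_j(v,t_j)C_l(v,t_l)\Bigr).\label{eq:Lin}
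\end{align}
\end{lemma}
\begin{proof}
For~\eqref{eq:A}, delete the last mark, whose coefficient is $-1$. The remaining word is empty, or ends with a mark of colour $123$, $il$ or $jl$, which lies at the position $v$ of path $l$. These cases give the four terms. For example, after colour $il$, path $i$ advances from $v$ to $w$, while path $j$ advances from some position $u$ to $w$. This gives $W_i(v,w)\sum_uB_j(v,u)W_j(u,w)=W_i(v,w)C_j(v,w)$.

For~\eqref{eq:B}, a last bundle with at least two marks starts at some vertex $v$ and contributes $K_{ij}(v,w)$. The minus sign compensates for the coefficient of its first mark, which is already included in $A_l(v,u)$.

Equation~\eqref{eq:T} follows by deleting the last mark as for~\eqref{eq:A}. Equation~\eqref{eq:Lin} restores the last factors, with one term for the empty word and one for each colour and vertex of the last mark.
\end{proof}

The union of $D_1$, $D_2$ and $D_3$ may have cycles, so these equations cannot simply be solved vertex by vertex. We give two ways around this.

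\subsection{Warm-up: the $O(mn)$ bound}

\begin{lemma}\label{le:sparse}
In characteristic two, $\Lin(\sigma)$ can be computed with $O(mn)$ operations.
\end{lemma}
\begin{proof}
Here $T=0$. We compute the matrices $W_i$ and then use~\eqref{eq:A} for $A_l$, \eqref{eq:B} for $B_l$, and~\eqref{eq:sweep} for $C_l$. In~\eqref{eq:A}, we omit the term $W_i(v,w)C_j(v,w)$ unless $d_i(v)<d_i(w)$, since otherwise it is zero. We do the same with $i$ and $j$ exchanged. In~\eqref{eq:B}, Lemma~\ref{le:bundle} lets us restrict the sum to the arcs $(v,w)$ of $D_i\cap D_j$. The equations now have $O(mn)$ terms in total.

Give the entries $A_l(v,u)$, $B_l(v,u)$ and $C_l(v,u)$ the \emph{potential} $d_i(v)+d_j(v)+d_l(u)$. Every entry depends only on entries of smaller potential, except that $B_l(w,u)$ also depends on $A_l(w,u)$. This is immediate for~\eqref{eq:sweep} and~\eqref{eq:B}. In~\eqref{eq:A}, the potential of $A_l(w,v)$ exceeds that of $C_j(v,w)$ by $d_i(w)-d_i(v)>0$, and symmetrically for $C_i(v,w)$. The dependencies are thus acyclic. We evaluate the entries in a topological order and apply~\eqref{eq:Lin}.
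\end{proof}

\subsection{The matrix multiplication bound}

To use matrix products, we need to process whole rows in a fixed order. Sorting by $d_1$ almost works. A \emph{descent} of a placed word is a pair of successive marks of its core, placed at $v$ and then $w$, with $d_1(v)\ge d_1(w)$.

\begin{lemma}\label{le:descents}
A realized placement of a word has at most seven descents.
\end{lemma}
\begin{proof}
For $j\in\{2,3\}$, let $J_j$ be the smallest interval of the word containing all marks whose colour includes $\{1,j\}$. It may be empty. By Lemma~\ref{le:exchange}, the part of $P_j$ between the two ends of $J_j$ can be substituted into $P_1$. So $d_1$ strictly increases along the marks of path $j$ in $J_j$.

Let $y,z$ be successive marks of the core. If both are marks of path $1$, they do not form a descent.

Suppose that $z$ has colour $23$ and the colour of $y$ includes $\{1,j\}$. Both are marks of path $j$, and they are successive in the word. They can form a descent only if $y$ is the last mark of $J_j$. This gives at most two descents. Symmetrically, there are at most two descents in which only $y$ has colour $23$.

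Finally, if both have colour $23$, they are the ends of a bundle. They can form a descent only if that bundle lies outside $J_2\cup J_3$. Deleting $J_2\cup J_3$ leaves at most three intervals, each consisting of a single bundle of colour $23$. This gives at most three more descents.
\end{proof}

\begin{lemma}\label{le:dense}
Over any commutative ring, $\Lin(\sigma)$ can be computed with $O(n^\omega)$ operations.
\end{lemma}
\begin{proof}
Let $A_l^h$, $B_l^h$ and $T^h$ be the tables restricted to placed words with exactly $h$ descents, and let $C_l^h=B_l^hW_l$. They form \emph{layer} $h$, and layer $-1$ is zero. By Lemma~\ref{le:descents}, in~\eqref{eq:Lin} it suffices to use the sum of layers $0,\dots,7$.

The proof of Lemma~\ref{le:rec} gives equations for each layer. The first terms of~\eqref{eq:A} and~\eqref{eq:T} occur only in layer $0$, and the first term of~\eqref{eq:B} stays in the same layer. Every other term appends a mark at $w$ to a core ending at $v$. We call it a \emph{contribution from row $v$ to row $w$}. In the equations of layer $h$, it is read from layer $h$ if $d_1(v)<d_1(w)$, and from layer $h-1$ otherwise.

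Suppose that layer $h-1$ is known. Its contributions to layer $h$ take $O(n^2)$ operations for~\eqref{eq:A} and~\eqref{eq:T}. For~\eqref{eq:B} they take one matrix product for each $l$, after the entries of $K_{ij}$ with $d_1(v)<d_1(w)$ are replaced by zero. We initialize layer $h$ with these contributions, or with the first terms of~\eqref{eq:A} and~\eqref{eq:T} if $h=0$.

Now sort $V$ by $d_1$. Every remaining contribution goes from an earlier row to a later one. We use divide and conquer, as in~\cite{CQW26b}, to finalize the rows in an interval $U\subseteq V$. On entry, all contributions to $U$ from earlier rows have been added. If $U=\{w\}$, then $T^h(w)$ and row $w$ of each $A_l^h$ are final, and we add the latter to row $w$ of $B_l^h$. Otherwise, split $U$ into an earlier half $U'$ and a later half $U''$, and proceed as follows.
\begin{enumerate}
\item Finalize $U'$ recursively.
\item Compute the blocks $C_l^h[U',U'']=B_l^h[U',V]\,W_l[V,U'']$. Add the contributions from $U'$ to $U''$ in~\eqref{eq:A} and~\eqref{eq:T}, with $O(|U|^2)$ further operations.
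\item Subtract $K_{ij}[U',U'']^{\mathsf T}A_l^h[U',V]$ from $B_l^h[U'',V]$, using only the entries $K_{ij}(v,w)$ with $d_1(v)<d_1(w)$.
\item Finalize $U''$ recursively.
\end{enumerate}
With $s=|U|$, each product splits into $O(n/s)$ square products and costs $O(ns^{\omega-1})$. There are $O(n/s)$ intervals at this depth, costing $O(n^2s^{\omega-2})$ together. Since $\omega>2$, the total over all depths is $O(n^\omega)$. Three more products give the full matrices $C_l^h$. We repeat this for the eight layers.
\end{proof}

\section{Summing exceptional shapes}\label{sec:exceptional}

A shape is \emph{exceptional} if it is realizable and $\nu(S)\ne1$. Only these shapes contribute to the second sum in~\eqref{eq:main}. They can have arbitrarily many marks, but we show that they have finitely many cores, each of which is easy to evaluate.

Let $\Gamma(S)$ be the simple graph on the marks of $S$ in which two marks are adjacent if they are consecutive in at least one of the three orders.

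\begin{definition}
A graph is \emph{thin} if it has at most one vertex, or if it is the union of edge-disjoint graphs $\Gamma_1,\Gamma_2$ that have exactly two common vertices $p,q$, such that $\Gamma_1-p$ and $\Gamma_2-q$ are forests.
\end{definition}

A graph that becomes a forest when one vertex $p$ is deleted is thin: take any other vertex as $q$, and let $\Gamma_2$ be the edgeless graph on $\{p,q\}$.

\begin{lemma}[Structure lemma]\label{le:structure}
If $S$ is exceptional, then $S$ has at most five bundles and $\Gamma(S)$ is thin.
\end{lemma}
\begin{proof}
Fix a placement realized by $P_1,P_2,P_3$. An \emph{alternation} consists of marks $a<_i y<_i b$, for some $i$, such that $a$ and $b$ have the same colour and $y$ has another colour.

\medskip\noindent\textbf{Case 1: there is no triple mark and no alternation.}
The marks of each colour form an interval of both their orders. By Lemma~\ref{le:exchange}(ii), they form a single bundle. So there are at most three bundles. Each induces a path in $\Gamma(S)$. Two of them share only one order, and hence are joined by at most one edge. Thus $\Gamma(S)$ has at most one cycle, and is thin.

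\medskip\noindent\textbf{Case 2: there is no triple mark, but there is an alternation.}
Renumber the paths so that a mark of colour $13$ lies on $P_1$ between two marks $a<_1b$ of colour $12$. Choose $a,b$ consecutive among the marks of colour $12$. Direct $P_2$ so that it visits these marks in the same order as $P_1$.

Each mark of path $3$ is also a mark of exactly one of paths $1$ and $2$, which we call its \emph{side}. It is \emph{early}, \emph{middle} or \emph{late} according to whether it lies before $a$, between $a$ and $b$, or after $b$ on its side. There is at least one middle mark.

\begin{claim}\label{cl:linear}
If there is an early or a late mark, then $\nu(S)\ge1$.
\end{claim}
\begin{proofclaim}
Let $y$ be middle and let $z$ be early or late. Reroute the side of $z$ between $a$ and $b$ along the side of $y$. By Lemma~\ref{le:exchange}, we get a shortest path that visits
\begin{equation}\label{eq:order}
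z,a,y,b\ \text{ in this order if $z$ is early,}\qquad a,y,b,z\ \text{ in this order if $z$ is late.}
\end{equation}

If a late mark $z$ lay between two middle marks $y,y'$ on $P_3$, then~\eqref{eq:order} would give
\[
\dist(y,y')=\dist(y,z)+\dist(z,y')>\dist(y,b)+\dist(b,y'),
\]
contradicting the triangle inequality. Likewise, if a middle mark $y$ lay between two late marks $z,z'$, then
\[
\dist(z,z')=\dist(z,y)+\dist(y,z')>\dist(z,b)+\dist(b,z').
\]
So on $P_3$ the late marks all precede, or all follow, the middle marks. The same holds for the early marks, using $a$ in place of $b$.

Now let $z$ be early, $y$ middle and $z'$ late. If $z$ lay between $y$ and $z'$ on $P_3$, then
\[
\dist(y,z')=\dist(y,z)+\dist(z,z')>\dist(a,z)+\dist(z,z')\ge\dist(a,z')>\dist(y,z').
\]
Symmetrically, $z'$ does not lie between $y$ and $z$. Hence we can direct $P_3$ so that it visits the early marks, then the middle marks, then the late marks.

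For any mark $z$, let $\tau(z)$ be its signed distance from $a$ along whichever of $P_1,P_2$ its colour includes. For colour $12$ the two choices agree. By~\eqref{eq:order}, if $y$ is middle and $z$ is early or late, then $\tau(z)-\tau(y)$ is the signed distance from $y$ to $z$ along $P_3$. Marks of both kinds exist, so on all marks of path $3$ the function $\tau$ differs from the distance along $P_3$ by one constant. Thus $\tau$ strictly increases in all three orders, and sorting by $\tau$ shows that $S$ is linear.
\end{proofclaim}

Let $Z_1$ and $Z_2$ be the sets of marks of colours $13$ and $23$, respectively.

Suppose first that $\nu(S)=0$. By Claim~\ref{cl:linear}, all marks of path $3$ are middle. If some direction of $P_3$ agreed with $P_1$ on $Z_1$ and with $P_2$ on $Z_2$, then inserting its marks between $a$ and $b$ would give a common linear order. Hence $|Z_1|,|Z_2|\ge2$, and by Lemma~\ref{le:exchange}(ii) we may direct $P_3$ to agree with $P_1$ on $Z_1$ and to oppose $P_2$ on $Z_2$.

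On the subpath of $P_3$ spanned by $Z_1$, the function $\dist(a,\cdot)$ increases by the full length of the subpath. It therefore strictly increases along every edge. Similarly, it strictly decreases along every edge of the subpath spanned by $Z_2$. These subpaths share no edge and have four distinct ends, so they are disjoint. Consequently $S$ has four bundles: $Z_1$, $Z_2$, the marks of colour $12$ up to $a$, and those from $b$ on. The graph $\Gamma(S)$ consists of a cycle through $a,Z_1,b,Z_2$, one chord from $Z_1$ to $Z_2$, and possibly pendant paths at $a$ and $b$. Deleting an end of the chord leaves a forest.

Suppose now that $\nu(S)\ge2$. The marks $a,b$ fix the relative direction of $P_1$ and $P_2$, so $S$ is linear for both directions of $P_3$. This forces $Z_1=\{p\}$ for some middle mark $p$, and $|Z_2|\le1$. The marks of colour $12$ then form at most three bundles, and there are at most five bundles in all.

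If $Z_2$ is empty or consists of a middle mark, then $\Gamma(S)-p$ is a path. Otherwise $Z_2=\{z\}$, and after reversing $P_1$ and $P_2$ if necessary, $z$ is late. Let $q$ be the last mark of colour $12$ before $z$ on $P_2$. Let $\Gamma_1$ be the subgraph induced by $p$ and the marks of colour $12$ up to $q$. Let $\Gamma_2$ consist of $p$, $z$, the marks of colour $12$ from $q$ on, and all remaining edges. Their common vertices are $p$ and $q$. The graph $\Gamma_1-p$ is a path. So is $\Gamma_2-q$, which visits $p$, then $z$, then the marks of colour $12$ after $q$. Thus $\Gamma(S)$ is thin.

\medskip\noindent\textbf{Case 3: there is a triple mark $g$.}
Call a pair $ij$ \emph{linked} if the colour of some mark other than $g$ includes $\{i,j\}$. By Lemma~\ref{le:exchange}(ii), exactly one relative direction of $P_i$ and $P_j$ then makes them agree on their common marks. We say that this direction \emph{respects} the pair.

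The shape is linear for an orientation if and only if that orientation respects all linked pairs. Necessity is clear. Conversely, in such an orientation, each mark has the same signed distance from $g$ along all paths of its colour, and we can sort by this distance.

If at most one pair is linked, then the marks other than $g$ all have the same colour, which is not $123$. They form at most two bundles, one on each side of $g$, and $\Gamma(S)-g$ is a forest. If exactly two pairs are linked, then $\nu(S)=1$, which is excluded. So we may assume that all three pairs are linked. Then $\nu(S)\le1$, and hence $\nu(S)=0$. There is no second triple mark, since directing all paths from $g$ towards it would respect all pairs.

Direct the paths so as to respect $12$ and $23$, and hence not $13$. Let $L_0,L_1,L_2$ be the parts of $P_1,P_2,P_3$ after $g$, and let $L_3,L_4,L_5$ be their parts before $g$. Indices are taken modulo $6$. The two paths in the colour of a mark other than $g$ contain it in two successive parts $L_h,L_{h+1}$. Let $M_h$ be the set of marks assigned in this way to $h$. Since all pairs are linked, $M_h\cup M_{h+3}\ne\emptyset$ for every $h$.

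\begin{claim}\label{cl:hexagon}
If $M_{h-1}$, $M_h$ and $M_{h+1}$ are nonempty, then every mark of $M_h$ is farther from $g$ than every mark of $M_{h-1}\cup M_{h+1}$.
\end{claim}
\begin{proofclaim}
Take $y\in M_{h-1}$, $z\in M_h$ and $y'\in M_{h+1}$, at distances $\alpha,\beta,\alpha'>0$ from $g$. The parts $L_{h-1}$ and $L_{h+2}$ are the two halves of one shortest path, so $\dist(y,y')=\alpha+\alpha'$. Also $\dist(y,z)=|\alpha-\beta|$ and $\dist(z,y')=|\beta-\alpha'|$. If $\beta\le\alpha$, then
\[
\dist(y,y')\le\alpha-\beta+|\beta-\alpha'|<\alpha+\alpha',
\]
a contradiction. So $\beta>\alpha$, and symmetrically $\beta>\alpha'$.
\end{proofclaim}

No four successive sets $M_h$ are nonempty, since Claim~\ref{cl:hexagon} would place each of the two inner ones beyond the other. In particular, at most four of the six sets are nonempty.

If $M_h$ and $M_{h+1}$ are nonempty, then so is one of $M_{h-1}$ and $M_{h+2}$. By Claim~\ref{cl:hexagon}, one of $M_h,M_{h+1}$ then lies entirely beyond the other on $L_{h+1}$. Therefore each nonempty $M_h$ is an interval of both its orders, and is a bundle. Together with $\{g\}$, this makes at most five bundles.

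In $\Gamma(S)-g$, each $M_h$ induces a path. Every other edge joins two successive sets, with at most one edge for each such pair. Since some $M_h$ is empty, $\Gamma(S)-g$ is a forest.
\end{proof}

For a core $C$, let $\total(C)$ be the sum of $\val(S)$ over all shapes $S$ with core $C$.

\begin{lemma}\label{le:thin}
Let $C$ be a fixed core such that $\Gamma(C)$ is thin. Then $\total(C)$ can be computed with $O(n^\omega)$ operations, and with $O(mn)$ operations in characteristic two.
\end{lemma}
\begin{proof}
Summing independently over the sizes and inner marks of the bundles gives
\[
\total(C)=\gamma\sum_f\ \prod_z\alpha_z(f(z))\prod_{yz\in E(\Gamma(C))}M_{yz}(f(y),f(z)),
\]
where $f$ ranges over the placements of $C$. The scalar $\gamma$ collects the coefficients of the marks of $C$ and the factors of paths without marks. The vector $\alpha_z$ collects the factors joining $z$ to terminals. For twins $y,z$ of colour $ij$, the matrix $M_{yz}$ is $K_{ij}$, with both paths directed from $y$ to $z$. For other edges, it is the entrywise product of the matrices $W_i$ or $W_i^{\mathsf T}$ for the orders in which $y,z$ are consecutive. We put $M_{zy}=M_{yz}^{\mathsf T}$.

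If $C$ has at most one mark, we sum directly. Otherwise take $\Gamma_1,\Gamma_2,p,q$ as in the definition of thinness. For each mark $z\ne p$ of $\Gamma_1$, initialize
\[
Y_z(u,v)=\alpha_z(v)\,M_{pz}(u,v),
\]
omitting the first factor if $z=q$ and the second if $pz\notin E(\Gamma_1)$. Here $u$ stands for $f(p)$ and $v$ for $f(z)$. Root the trees of $\Gamma_1-p$ so that $q$ is a root. While there is a non-root leaf $z$, with parent $y$, replace $Y_y$ by $Y_y\circ(Y_zM_{zy})$ and delete $z$. Finally, for each root $z\ne q$, multiply row $u$ of $Y_q$ by $\sum_vY_z(u,v)$.

Each step sums out the position of one mark. The resulting matrix $N_1(u,v)$ is the contribution of $\Gamma_1$ when $f(p)=u$ and $f(q)=v$, without $\alpha_p$ and $\alpha_q$. Exchanging the roles of $p$ and $q$ gives the contribution $N_2(v,u)$ of $\Gamma_2$. Then
\[
\total(C)=\gamma\sum_{u,v}\alpha_p(u)\,\alpha_q(v)\,N_1(u,v)\,N_2(v,u).
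\]
We have used a constant number of matrix products and $O(n^2)$ other operations. With Lemma~\ref{le:bundle}, this proves the first bound.

In characteristic two, $\gamma=0$ if $C$ has a triple mark. Otherwise, two marks that are consecutive in two orders are twins. So every $M_{zy}$ is some $W_i$, some $K_{ij}$, or a transpose of one of these. By~\eqref{eq:sweep} and Lemma~\ref{le:bundle}, each product takes $O(mn)$ operations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eval}]
Let $\mathcal C$ be the set of cores that have at most five bundles and a thin graph. Each has at most ten marks, so $\mathcal C$ is finite and independent of the input. The core of an exceptional shape is realizable and has the same $\nu$. It is therefore exceptional, and belongs to $\mathcal C$ by Lemma~\ref{le:structure}. Equation~\eqref{eq:main} becomes
\[
F=\sum_\sigma\Lin(\sigma)+\sum_{C\in\mathcal C}\bigl(1-\nu(C)\bigr)\total(C).
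\]
There is a constant number of terms, and Lemmas~\ref{le:sparse}, \ref{le:dense} and~\ref{le:thin} compute each within the stated bounds.
\end{proof}

\section{Algorithmic consequences}\label{sec:algo}

\paragraph{Proof of Theorem~\ref{thm:decide}}
Regard $F$ as a polynomial over $\mathbb F_2$ in the variables $x_e$. A solution is determined by its edge set, so distinct solutions give distinct monomials. Hence $F$ is nonzero exactly when a solution exists, and its degree is less than $n$. Choose the $x_e$ independently and uniformly in $\mathbb F_{2^q}$, where $q=\lceil2\log_2n\rceil$. Evaluate $F$ by the faster method of Theorem~\ref{thm:eval}, and accept if the result is nonzero. By the Schwartz--Zippel lemma~\cite{Sch80,Zip79}, a nonzero polynomial of degree less than $n$ vanishes at such a point with probability at most $n/2^q\le1/n$. \qed

\paragraph{Proof of Theorem~\ref{thm:count}}
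A shortest $s_i$-$t_i$ path is determined by its vertex set, so there are at most $2^{3n}$ solutions. Fix a recursive bilinear matrix multiplication algorithm over $\mathbb Q$, and a prime $p$ dividing none of the denominators of its finitely many coefficients. This algorithm works over $R=\mathbb Z/p^{3n+1}\mathbb Z$. Apply Theorem~\ref{thm:eval} in this ring with all $x_e=1$. The result determines the number of solutions. \qed

\begin{corollary}
Whenever the algorithm of Theorem~\ref{thm:decide} accepts, a solution can be found with $O(n\log n)$ further evaluations of $F$.
\end{corollary}
\begin{proof}
We delete edges by setting their values to zero, keeping $F\ne0$. We build the paths one at a time, starting with the unique edge at $s_i$. Suppose that all surviving solutions contain the current prefix, which ends at $v\ne t_i$. Each then uses exactly one further edge at $v$. Split these candidate edges into two halves. The current value of $F$ is the sum of the two values obtained by keeping one half, so one of them is nonzero. After $O(\log n)$ evaluations one candidate remains, and it extends the prefix in every surviving solution. Fewer than $n$ extensions are needed.
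\end{proof}

We finish with the lower bounds. Let $r\ge1$, and let $H$ be a graph whose vertices are partitioned into classes $U_0,\dots,U_{3r-1}$, with edges only between cyclically successive classes. A cycle of $H$ is \emph{transversal} if it has exactly one vertex in each class.

\begin{proposition}\label{pr:lower}
The sum of $x(Q)$ over the transversal cycles $Q$ of $H$ can be obtained from one evaluation of $F$, on a graph with six more vertices, and a linear number of further operations.
\end{proposition}
\begin{proof}
Put $U_{3r}=U_0$. For $i\in\{1,2,3\}$, call a path \emph{$i$-forward} if it has $r$ edges and visits $U_{(i-1)r},\dots,U_{ir}$ in order. We may assume that one exists for each $i$, since otherwise the sum is zero. Give the edges of $H$ length $1$. Join a new vertex $s_i$ to all of $U_{(i-1)r}$ and a new vertex $t_i$ to all of $U_{ir}$, by edges of length $r$ and value $1$.

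An $s_i$-$t_i$ path through another terminal has length at least $4r$. So the shortest $s_i$-$t_i$ paths are the extensions of the $i$-forward paths, of length $3r$. Three such paths intersect exactly when, for some $i$, the $i$-forward path ends where the cyclically next one starts. Apply inclusion--exclusion to these three events. The term imposing all three is minus the desired sum. In each of the other seven terms, the forward paths concatenate into at most three walks through successive classes, with unconstrained ends. The sums over such walks are computed class by class with a linear number of operations.
\end{proof}

With $r=1$ and all values equal to $1$, counting triangles in a tripartite graph reduces to counting solutions of $3$-DSP with unit lengths. So any improvement of the operation count in Theorem~\ref{thm:count} carries over to triangle counting.

For sparse graphs, the cycle hypothesis of~\cite{AHRVW19} states that for every $\varepsilon>0$ there is an $\ell$ such that cycles of length $\ell$ in digraphs cannot be detected in time $O(m^{2-\varepsilon})$. Assign the vertices of a digraph randomly to $\ell$ cyclically ordered classes, and keep only the arcs from one class to the next. A given $\ell$-cycle survives with constant probability. Subdivide the arcs leaving one class so that the number of classes is a multiple of three, and forget the directions. Proposition~\ref{pr:lower}, with random values, then detects a surviving cycle. Under this hypothesis, $F$ cannot be evaluated in characteristic two in time $O(m^{2-\varepsilon})$, and in particular not in time $O(mn^{1-\varepsilon})$.

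\section{Conclusion}

Three disjoint shortest paths in an undirected graph can be detected in randomized time $O(\min\{mn,n^\omega\})$, and counted with $O(n^\omega)$ arithmetic operations. Proposition~\ref{pr:lower} indicates that a substantially faster decision algorithm would have to avoid evaluating $F$. We do not know whether one exists, nor whether the bound of Theorem~\ref{thm:decide} can be reached deterministically.

Our argument is specific to three paths and to undirected graphs. With four paths, two marks need not share a path, so a common linear order is no longer unique. In digraphs, the common vertices of two shortest paths need not appear in equal or opposite orders, and the proof of Lemma~\ref{le:structure} does not apply. Finding algorithms with small exponents in these two cases remains open.

\end{document}
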